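\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{frontmatter}
\title{Exact Sign and Range of the Relaxation Interaction of CO Chemisorbed on Pt(111)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the lateral relaxation model of on-top adsorbates on the infinite lattice by mapping it onto a directed random walk. Two molecules repel at every separation beyond first neighbours if and only if the ratio of the two substrate force constants exceeds a threshold, which lies between 0.056 and 0.070. The interaction is non-monotonic for all force constants, and its exact range is longest along the atomic rows. The non-monotonic behaviour is also proved for a class of deformable semi-infinite substrates.
\end{abstract}
\end{frontmatter}

A chemisorbed molecule displaces the metal atoms around it, and two molecules interact when their displacement fields overlap. The sign and the range of this interaction enter any lattice-gas description of ordering, desorption or diffusion.

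For on-top CO on Pt(111), Skelton et al.\ \cite{Skelton} deduced repulsive energies of 0.010, 0.034 and 0.020~eV between second, third and fourth neighbours. On Rh(111) the third-neighbour interaction is again the larger one, but the second-neighbour interaction has been reported to be attractive \cite{Wei}.

Continuum elasticity gives a $1/R^3$ repulsion on an isotropic half-space \cite{Lau}. It has been extended to anisotropic substrates and to thin films \cite{Kappus,Peyla}, but it is not controlled at separations of a few atoms. Brako and \v{S}ok\v{c}evi\'{c} \cite{BS1} reproduced the Pt(111) data with a triangular layer of springs $K_1$, tied to a rigid bulk by springs $K_2$, and later refitted this model and applied it to other surfaces \cite{BS2}. Those results are numerical, and concern four separations and particular force constants. They led to the expectation that equivalent adsorbates almost always repel \cite{BS1,BS3}, and that $K_2$ matters little \cite{BS2}. We know of no previous result on the sign at all distances, on the exact range, or on whether the non-monotonic dependence survives a change of parameters.

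In this paper we settle these questions. Let $W(R)$ be the interaction of two on-top molecules separated by the lattice vector $R$, in units of the interatomic distance. We write $W_n$ for $n$-th neighbours, so that $|R|^2=3,4,7,9$ for $n=2,3,4,5$, and put $\kappa=K_2/K_1$. As in Ref.~\cite{BS1}, first neighbours are excluded. We prove the following.
\begin{itemize}
\item[(i)] There is a number $\kappa_c$, with $0.056<\kappa_c<0.070$, such that $W(R)>0$ for {\it all} $|R|>1$ if $\kappa>\kappa_c$, whereas $W_2=0$ at $\kappa_c$ and $W_2<0$ below it. For any $\kappa>0$, all pairs with $|R|^2\ge1+9/(16\kappa)$ repel.
\item[(ii)] For every $\kappa\ge0$, molecules on the same atomic row repel, and $W_3>W_2$.
\item[(iii)] For $\kappa>0$, the interaction along a row is $W=\exp[-p|R|+o(|R|)]$, where $p>0$ solves
\begin{equation}
2\cosh p+\cosh(p/2)=3+\kappa. \label{range}
\end{equation}
In every other direction it decays at a strictly larger exponential rate.
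\item[(iv)] For $\kappa\le5/8$, the inequality $W_3>W_2$ persists when the bulk is allowed to deform, whatever its internal force constants. This includes the semi-infinite fcc crystal with nearest-neighbour central forces.
\end{itemize}
The class of substrates in (iv) is specified where that statement is proved.

We start from the potential energy of Ref.~\cite{BS1},
\begin{equation}
V=\frac{K_1}{2}\sum_{\rm bonds}[\hat r_{ij}\cdot(u_i-u_j)]^2+\frac{K_2}{2}\sum_i u_i^2
+\sum_{i\ \rm occupied}\Bigl(\frac k2\eta_i^2+k_1\eta_iS_i-FS_i\Bigr). \label{V}
\end{equation}
Here $u_i$ is the lateral displacement of a Pt atom, $\eta_i$ is the extension of the Pt--CO bond, and $S_i=\sum_j\hat r_{ij}\cdot(u_i-u_j)$ is summed over the six neighbours. The force $F\ne0$ is the constant $k_1/\alpha$ of Ref.~\cite{BS1}.

We use the Fourier method of lattice statics \cite{Kanzaki}. Let $a_1,a_2,a_3$ be nearest-neighbour vectors with zero sum, and put
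\[
\theta_j=q\cdot a_j,\qquad z_j=e^{i\theta_j},\qquad x_j=2-2\cos\theta_j,\qquad \sigma_j=2\sin\theta_j.
\]
The Brillouin zone average is denoted by $\av{\cdot}$, and $\Phi[R]=\av{\Phi e^{-iq\cdot R}}$ is a Fourier coefficient. The response of $S$ to its conjugate force is $\chi/K_1$, where
\begin{equation}
\chi=f\cdot(D+\kappa)^{-1}f,\qquad D=\sum_jx_j\,a_ja_j^{\sf T},\qquad f=\sum_j\sigma_ja_j. \label{chi}
\end{equation}
Put $w(R)=-\chi[R]$ and $\beta=k_1^2/(kK_1)$. Minimizing over $\eta_i$ leaves a term $-\beta K_1S_i^2/2$. A pair with common value $S$ then has the energy $K_1S^2/(\chi[0]+\chi[R])-\beta K_1S^2-2FS$. Minimizing over $S$ and subtracting the value at infinite separation, we obtain
\begin{equation}
W(R)=\frac{F^2}{K_1}\,\frac{w(R)}{(1-\beta\chi[0])\,(1-\beta\chi[0]+\beta w(R))}. \label{W}
\end{equation}
We shall see that $0\le\chi\le8$. We assume throughout that $8\beta<1$, which makes every adsorbate configuration stable; $8\beta=0.49$ in Ref.~\cite{BS1} and $\beta=0$ in Ref.~\cite{BS2}. Both factors in the denominator then lie between $1-8\beta$ and 1. Thus $W$ has the same signs, ordering and decay rates as $w$, and it is enough to study $w$.

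To evaluate $\chi$, let $L=\sum_jx_j$, $Y=\sum_j\sigma_j$ and $e_2=x_1x_2+x_2x_3+x_3x_1$. The function $L$ is the lattice Laplacian, $0\le L\le9$, and $f=\nabla_qL$. Since $\sum_j\theta_j=0$,
\[
Y^2=x_1x_2x_3=4e_2-L^2,\qquad (\sigma_k-\sigma_l)^2=8(x_k+x_l)-4x_j-(x_k+x_l)^2,
\]
where $jkl$ is a cyclic permutation of 123. The matrix $D$ has trace $L$ and determinant $3e_2/4$. Its eigenvalues $L/2\pm\frac14\sqrt{L^2-3Y^2}$ are therefore at most $3L/4$, and $r=Y^2/L^2\le1/3$. Summing the second identity gives
\begin{align}
|f|^2&=\tfrac12\sum_j(\sigma_k-\sigma_l)^2=\tfrac34L(8-L)+\tfrac14Y^2,\nonumber\\
f\cdot({\rm adj}\,D)f&=\tfrac34\sum_jx_j(\sigma_k-\sigma_l)^2=\tfrac34[(12-L)e_2-L^2],\label{forms}\\
f\cdot Df&=\tfrac9{16}L^2(8-L)+\tfrac1{16}(7L-36)Y^2.\nonumber
\end{align}
With $t=2\kappa/3$ and $Q=\frac43\det(D+\kappa)=e_2+2tL+3t^2$, Cramer's rule yields
\begin{equation}
\chi=12+2t-L-\frac{(L+6t)(L+6t+t^2)}{Q}. \label{closed}
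\end{equation}
A superscript 0 will denote values at $t=0$. In particular $\chi\le\chi^0=8-L+4r/(1+r)\le8$, because $4r/(1+r)=x_1x_2x_3/e_2\le L$.

The essential observation is that the determinant is a difference of squares:
\begin{equation}
Q=A\bar A-t^2,\qquad A=\lambda-Z,\qquad \lambda=3+2t,\qquad Z=z_1+z_2+z_3. \label{factor}
\end{equation}
This follows from $A=L/2+2t-iY/2$. For $t>0$, $G=1/A$ is the Green function of a damped {\it directed} walk with steps $a_1,a_2,a_3$. Both $G$ and $U=1/Q=G\bar G(1+t^2U)$ therefore have positive Fourier coefficients. Inserting $L+6t=A+\bar A+2t$ into (\ref{closed}), we find
\begin{align}
-\chi={}&L-10-2t+\bar AG+A\bar G+(6t^2+2t^3)U\nonumber\\
&+\bigl[(4t+t^2)(G+\bar G)+t^2(G^2+\bar G^2)\bigr](1+t^2U). \label{walk}
\end{align}
The terms $L-10-2t$ do not contribute for $|R|>1$. Any attraction must come from $\bar AG+A\bar G$, whose coefficients can be written down explicitly.

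Let $p_N(R)=3^{-N}N!/(n_1!\,n_2!\,n_3!)$ be the probability that the walk is at $R=\sum_jn_ja_j$ after $N=\sum_jn_j$ steps; it is zero if no such $n_j\ge0$ exist. We have $\bar Z=z_1z_2+z_2z_3+z_3z_1$ and $3(n_1n_2+n_2n_3+n_3n_1)=N^2-|R|^2$. With $s=3/\lambda$, the multinomial theorem gives, for $|R|>1$,
\begin{equation}
G[R]=\frac1\lambda\sum_Np_Ns^N,\qquad (\bar ZG)[R]=\frac\lambda3\sum_Np_Ns^N(1+\epsilon_N), \label{multi}
\end{equation}
where
\begin{equation}
-1\le\epsilon_N=\frac{N-|R|^2}{N(N-1)}\le\frac1{4|R|^2-2}\le\frac1{10}. \label{eps}
\end{equation}
The middle bound is the inequality $(N-2|R|^2)(N-2|R|^2+1)\ge0$ for integers.

Put $P_N=p_N(R)+p_N(-R)$. Eq.~(\ref{multi}) gives $(\bar AG)[R]=\sum_Np_Ns^{N-1}(s-1-\epsilon_N)$. Since $|\bar AG|=1$ and $p_N=O(1/N)$, we may let $t\to0$ and obtain
\begin{equation}
w^0(R)=(\bar A/A+A/\bar A)^0[R]=-\sum_NP_N\epsilon_N. \label{wzero}
\end{equation}
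For $t>0$ we bound (\ref{walk}) from below, coefficient by coefficient. In the first line we replace $2U$ by $G(1/\lambda+\bar Z/\lambda^2)$ plus its conjugate. From the second line we keep $(4t+t^2)(G+\bar G)+8t^3U/\lambda$. By (\ref{multi}), the factor multiplying $P_Ns^N/\lambda$ is then
\[
3+6t+t^2+\frac{3t^2+t^3}{\lambda}-(1+\epsilon_N)\Bigl(3+4t+\frac{t^2-t^3}{3}\Bigr)\ \ge\ 2t+t^2-(3+4t)\epsilon_N,
\]
where we used (\ref{eps}) and $(3+t)/\lambda>1/2$. Consequently
\begin{gather}
w(R)\ge\frac{3+4t}{\lambda}\,T(R)+\frac{8t^3}{\lambda}\,U[R],\label{key}\\
T(R)=\sum_NP_Ns^N(\delta-\epsilon_N),\qquad \delta=\frac{2t+t^2}{3+4t}.\nonumber
\end{gather}
The parameter $\delta$ increases with $t$. By (\ref{eps}), a pair repels whenever $\delta\ge1/(4|R|^2-2)$. This holds for $|R|^2\ge1+3/(8t)$, which proves the last sentence of (i).

We now consider the atomic rows, beginning with $t=0$. In that case $h=\bar A/A=z_1+(z_1-1)^3/(z_1A)$. At fixed $z_1=z$, the average of $1/A$ over $\theta_2$ is $[(3-z)^2-4/z]^{-1/2}=1/[(1-z)\sqrt{1-4/z}]$. Hence
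\begin{equation}
\sum_nh[na_1]z^n=z-\frac{(z-1)^2}{z\sqrt{1-4/z}}=\frac1\pi\int_0^4\frac{(x-1)^2\,dx}{(x-z)\sqrt{x(4-x)}}. \label{gen}
\end{equation}
We expand in powers of $z$ for $x>1$ and of $1/z$ for $x<1$, and substitute $x\to1/x$ in the first part. For $n\ge2$ this gives
\begin{equation}
w^0(na_1)=\frac1\pi\int_0^1x^{n-2}(1-x)^2\left[\frac{\Theta(4x-1)}{\sqrt{4x-1}}-\sqrt{\frac{x}{4-x}}\,\right]dx, \label{row}
\end{equation}
where $\Theta$ is the step function. The substitution $x=4\cos^2\phi$ evaluates the coefficients of (\ref{gen}):
\[
h[0]=\frac{3\sqrt3}{2\pi},\quad h[a_1]=\frac23-\frac{3\sqrt3}{4\pi},\quad h[2a_1]=\frac{3\sqrt3}{20\pi},\quad h[-2a_1]=\frac{6\sqrt3}{\pi}-\frac{10}3.
\]
By permutation symmetry, $h$ has the same coefficient at all six second neighbours. The relation $(Ah)[a_1]=\bar A[a_1]=0$ therefore gives $w_2^0=3h[a_1]-h[0]$, and
\begin{equation}
w_2^0=2-\frac{15\sqrt3}{4\pi}=-0.06748\ldots,\qquad w_3^0=\frac{123\sqrt3}{20\pi}-\frac{10}3=0.05733\ldots. \label{values}
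\end{equation}
Second neighbours on an unpinned layer thus {\it attract}.

The bracket in (\ref{row}) is negative for $x<1/4$ and positive for $1/4<x<1$, so that $w^0(na_1)\ge4^{2-n}w_3^0>0$. Similarly, $\epsilon_N$ changes sign only at $N=|R|^2$, so (\ref{wzero}) gives $T(R)\ge s^{|R|^2}w^0(R)$. By (\ref{key}), a pair which repels at $t=0$ repels at every $t$. This proves the first part of (ii).

To locate the threshold we need a two-sided estimate. Define $\nu$ and $\vartheta$ by
\begin{equation}
\nu=-\frac{\partial\chi}{\partial t}=\frac32f\cdot(D+\kappa)^{-2}f=\frac{2L(8-L)}{(L+2t)^2}+\vartheta. \label{nu}
\end{equation}
According to (\ref{forms}),
\[
\vartheta=\frac32f\cdot\bigl[(D+\kappa)^{-2}-(3L/4+\kappa)^{-2}\bigr]f+\frac{2Y^2}{3(L+2t)^2}.
\]
Since $D\le3L/4$, this is non-negative and non-increasing in $t$. Differentiating (\ref{closed}) at $t=0$ gives $\vartheta^0=(1-r)Lx_1x_2x_3/e_2^2$, which is at most $1/3$ by Newton's inequality. Therefore
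\begin{equation}
0\le\vartheta\le\frac13,\qquad \frac{8|f|^2}{3(L+2t)^2}\le\nu\le\nu^0\le\frac{16}L-\frac53. \label{nubounds}
\end{equation}
Let $\gamma_R$ be the mean of $e^{iq\cdot R}$ over the six or twelve sites equivalent to $R$. Then $\vartheta[R]=\av{(\vartheta-\frac16)\gamma_R}$ and $\av{\gamma_R^2}\le\frac16$. Integrating (\ref{nu}) over $t$, we obtain, for all $R\ne0$,
\begin{equation}
\bigl|\,w(R)-w^0(R)-4t(4+t)\,g[R]\,\bigr|\le\frac{t}{6\sqrt6},\qquad g=\frac1{L+2t}. \label{two}
\end{equation}
Up to a bounded error, the pinning simply adds a screened scalar repulsion.

We use two known results for the scalar triangular lattice. The first is its Green function at the origin \cite{Guttmann}, an elliptic integral which we write as an arithmetic-geometric mean:
\begin{equation}
g[0]=\frac1{{\rm AGM}(y_+,y_-)},\qquad y_\pm^2=24+24t+4t^2\pm8\sqrt{9+2t}. \label{agm}
\end{equation}
The values needed are in Table~\ref{tab}. The second is the resistance between second neighbours \cite{Atkinson}, $2\av{(1-\gamma_2)/L}=2\sqrt3/\pi-2/3$. Here and below a numerical subscript on $\gamma$ or $g$ labels the neighbour shell.

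\begin{table}
\caption{Values of Eq.~(\ref{agm}), rounded to five decimals. Four steps of the mean suffice.}
\label{tab}
\begin{tabular*}{\textwidth}{l@{\extracolsep{\fill}}llll}\hline
$\kappa$ & 0.05625 & 0.07 & 1/8 & 5/8\\
$t$ & 3/80 & 7/150 & 1/12 & 5/12\\ \hline
$g[0]$ & 0.31377 & 0.30339 & 0.27552 & 0.19409\\ \hline
\end{tabular*}
\end{table}

Direct expansion gives
\begin{equation}
\gamma_2=1-\frac L2+\frac{L^2+Y^2}{24},\qquad d\equiv\gamma_3-\gamma_2=\frac{L^2-4L-3Y^2}{24}. \label{gamma}
\end{equation}
Dividing by $L+2t$ and averaging, with $J=\av{Y^2/(L+2t)}$, we find
\begin{align}
g_2&=(1+t+t^2/6)\,g[0]-(3+t)/12+J/24,\label{gtwo}\\
24(g_2-g_3)&=3J-2+2t-4t(2+t)\,g[0].\label{gdiff}
\end{align}
Eq.~(\ref{gamma}) and the resistance fix $\av{Y^2/L}$, while $\av{Y^2}=6$ and $\av{LY^2}=48$. Jensen's inequality and $L\le9$ then give
\begin{equation}
\frac3{4+t}\le J\le\frac9{9+2t}\Bigl(14-\frac{24\sqrt3}{\pi}\Bigr). \label{J}
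\end{equation}
At $t=3/80$ these relations give $g_2<0.1045$, and hence $w_2<-0.001$ by (\ref{two}). At $t=7/150$ they give $g_2>0.0946$, and hence $w_2>0.0007$.

There is only one zero. Integration by parts, with $f=\nabla L$ and $\nabla^2L=6-L$, shows that $\av{|f|^2/(L+2t)^2}=(6+2t)g[0]-1$, a decreasing function of $t$. For $0<t\le1/12$, Eq.~(\ref{nubounds}) and Table~\ref{tab} therefore give
\begin{align*}
\frac{\partial w_2}{\partial t}&=\av\nu-\av{\nu(1-\gamma_2)}\\
&\ge\frac83\bigl[(6+2t)g[0]-1\bigr]-\Bigl(\frac{16\sqrt3}\pi-7\Bigr)>1.86-1.83>0.
\end{align*}
For $t\ge1/12$ we use (\ref{key}), with $\delta\ge5/96$ and $s\le18/19$. Only multiples of 3 occur as $N$, and only $N=6,9,12,15$ can give negative terms. For $N=3,6,9,12,15$ we have $3^Np_N=3$, 60, 1260, 27720, 630630, so that
\[
T/(2s^3)>0.00578-0.00336-0.00145-0.00052-0.00012>0.
\]
Thus $w_2$ changes sign exactly once, at a value $\kappa_c$ between $0.05625$ and $0.07$.

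It remains to show that all other pairs repel when $t\ge3/80$. There $\delta>1/42$, so (\ref{eps}) covers all $|R|^2\ge12$. The shells $|R|^2=4$ and 9 lie on rows, which leaves $|R|^2=7$. For this shell $P_N=0$ when 3 divides $N$, and $\epsilon_N>1/42$ only for $9\le N\le34$, so at most 17 terms of $T$ are negative. For the other $N\ge10$,
\[
\frac{P_N}{P_{N-3}}=\frac{N(N-1)(N-2)}{27n_1n_2n_3}=\frac{N(N-1)(N-2)}{N^3-21N\pm20}<1.
\]
Since $P_{10}=2520/3^{10}$ and $P_{11}=6930/3^{11}$, each of the 17 terms has $P_N<0.043$. The single term with $P_4=4/81$ and $\epsilon_4=-1/4$ outweighs them:
\[
T/s^4>1/81-17\times0.043\times(1/26-1/42)>0.
\]
This completes the proof of (i).

Next, we turn to the non-monotonic dependence, that is, to the sign of $w_3-w_2=-\av{\chi d}$. For any $c>0$ we have the identity
\begin{equation}
(c+\kappa)^2\chi=(2c+\kappa)|f|^2-f\cdot Df+E,\qquad E=f\cdot\frac{(D-c)^2}{D+\kappa}f, \label{E}
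\end{equation}
with $0\le E\le E^0$. The functions $1,\gamma_1,\gamma_2,\gamma_3,\gamma_5$ are orthogonal, each of the last four has mean square $1/6$, and
\begin{equation}
L=6-6\gamma_1,\quad Y^2=6-12\gamma_1+12\gamma_2-6\gamma_3,\quad (L-8)d=\gamma_1-\gamma_5. \label{orth}
\end{equation}
It follows that $\av d=\av{Ld}=0$, $\av{L^2d}=-1$, $\av{L^3d}=-18$, $\av{Y^2d}=-3$ and $\av{LY^2d}=-26$. By (\ref{forms}), $\av{|f|^2d}=0$ and $\av{(f\cdot Df)d}=1$. With $d_\pm=\max(\pm d,0)$, we get
\begin{equation}
(c+\kappa)^2(w_3-w_2)\ge1-\av{E^0d_+}, \label{inv}
\end{equation}
and the right-hand side no longer depends on $\kappa$.

We choose $c=15/4$. Then (\ref{forms}) and (\ref{E}) give
\[
E^0=\frac9{16}(8-L)(L-5)^2+\frac r{16}\Bigl[7L^3-66L^2+\frac{900}{1+r}\Bigr].
\]
Where $d>0$, we have $L>4$ and $r<(L-4)/(3L)$. The square bracket is at most $7L^3-66L^2+900$, which is positive (its minimum is at $L=44/7$). Inserting these two bounds,
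\[
48L\Bigl(\frac{55}{16}-E^0\Bigr)\ge\Bigl(L-\frac{15}2\Bigr)^2(20L^2-92L+66)+30L-\frac{225}2>0
\]
for $L>4$. Finally, $\av{d_+}=\frac12\av{|d|}\le\frac12\av{d^2}^{1/2}=1/(2\sqrt3)$. Hence $\av{E^0d_+}\le55/(32\sqrt3)<1$, and (\ref{inv}) completes the proof of (ii).

We now determine the range. Let $\hat n$ be a unit vector, and shift $q$ by $\pm i\rho\hat n$. For a real unit vector $v$, the quadratic form of the Hermitian part of $D+\kappa$ is at least
\begin{equation}
\kappa-2\sum_{l\ge1}\frac{\rho^{2l}}{(2l)!}\sum_j(\hat n\cdot a_j)^{2l}(v\cdot a_j)^2. \label{shift}
\end{equation}
If $\phi$ is the angle between $\hat n$ and a row, then $\sum_j(\hat n\cdot a_j)^{2l+2}$ is a combination of $1,\cos6\phi,\cos12\phi,\ldots$ with non-negative coefficients. Its maximum is $1+2\cdot4^{-l-1}$, and for $l\ge2$ this is attained only along the rows. By H\"older's inequality, the inner sum in (\ref{shift}) has the same bound, which is strict off the rows for $l\ge2$. Thus (\ref{shift}) is at least $3+\kappa-2\cosh\rho-\cosh(\rho/2)$, and strictly larger off the rows. Shifting the contour gives $|w(R)|\le C_\rho e^{-\rho\hat n\cdot R}$ for every $\rho<p$, and for some $\rho>p$ if $\hat n$ is not along a row.

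For the converse we apply a standard subadditivity argument. The function
\[
\Gamma=\frac1{1-(Z+t^2\bar G)/\lambda}=\lambda\bar AU
\]
is the Green function of a walk with non-negative step weights of total $(3+t/2)/\lambda<1$. On a row $T\ge0$, and $U=\bar G\Gamma/\lambda$, so (\ref{key}) gives $w(na_1)\ge8t^3\Gamma[na_1]/\lambda^3$. The probability $H(R)=\Gamma[R]/\Gamma[0]$ of visiting $R$ satisfies $H(R+R')\ge H(R)H(R')$. Hence $H(na_1)=e^{-p_0n+o(n)}$ for some $p_0$, and $H(na_1)\le e^{-p_0n}$. Taking for $R'$ the mirror image of $R$ in the row gives $H(R)\le e^{-p_0R\cdot a_1}$.

Suppose that $p_0>p$. Since $\Gamma$ is analytic in $q$, its coefficients also decay exponentially in $|R|$, so its Laurent series converges absolutely at $z_1=e^p$, $z_2=z_3=e^{-p/2}$. At this point $Q=(x_2+t)(2x_1+x_2+3t)=0$ by (\ref{range}). The identity $Q\Gamma=\lambda\bar A$, with $\bar A=\lambda-\sum_jz_j^{-1}$, then forces $\bar A=0$. This contradicts $A\bar A=Q+t^2>0$. Therefore $p_0\le p$, which proves (iii).

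Finally, we release the bulk. We replace the $K_2$ term in (\ref{V}) by any non-negative quadratic form in the $u_i$ and in further coordinates, such as vertical displacements and those of all deeper layers. We require only that it have the translational and threefold symmetry of the surface, and that it be at most $\frac12K_2\sum_iu_i^2$ when the further coordinates are held at zero. In the nearest-neighbour fcc crystal, the three bonds to the second layer give $\kappa=1/2$.

Minimizing over the further coordinates replaces $\kappa$ in (\ref{chi}) by a $q$-dependent matrix lying between 0 and $\kappa$. For $\kappa\le5/8$, the new response $\tilde\chi$ thus lies between $\chi^0$ and the value of $\chi$ at $t=5/12$, and (\ref{W}) still applies. Using $D\le3L/4$ and (\ref{nubounds}), with $t=5/12$, we have
\[
0\le\chi^0-\tilde\chi\le\frac{tL\nu^0}{L+2t}\le t\varphi,\qquad \varphi=\frac{313/18}{L+5/6}-\frac53.
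\]
Since $d_-=d_+-d$, it follows that
\begin{equation}
\tilde w_3-\tilde w_2\ge w_3^0-w_2^0-\frac5{12}\Bigl[\frac{313}{18}(g_2-g_3)+\av{\varphi d_+}\Bigr]. \label{bulk}
\end{equation}
Eqs.~(\ref{gdiff}) and (\ref{J}) and Table~\ref{tab} give $g_2-g_3<0.0068$. On $4\le L\le9$, the convex function $\varphi$ lies below the positive linear function $\ell=0.48-0.37(L-8)$, as one checks at the two endpoints. By (\ref{orth}), $\ell d$ has mean zero and mean square $(0.48^2+0.37^2)/3$, so that $\av{\varphi d_+}\le\frac12\av{\ell^2d^2}^{1/2}<0.175$. The right-hand side of (\ref{bulk}) therefore exceeds $0.1248-0.1225>0$, which proves (iv).

We can compare these results with the published numerical work. The two parameter sets proposed for Pt(111) have $\kappa=4/13$ \cite{BS1} and $\kappa=5/8$ \cite{BS2}, so all four statements apply to both. For the first set, (\ref{range}) gives a range $1/p$ of 1.93 interatomic distances. For the second, $F^2/K_1$ corresponds to 1630~K. Eq.~(\ref{two}) then places $W_2$ between 130 and 240~K and $W_3$ between 265 and 390~K, while the numerical values of Ref.~\cite{BS2} are 194 and 314~K.

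The relative sizes of the interactions are not universal, contrary to what was suggested in Ref.~\cite{BS2}. For $\beta=0$, the ratio $W_2/W_3$ passes continuously from $-1.18$ at $\kappa=0$ to zero at $\kappa_c$. The ratio $-2/3$ reported for Rh(111) \cite{Wei}, whose sign was left unexplained in Ref.~\cite{BS2}, is therefore within the reach of the model. It requires very weak pinning, and we do not claim that this is the actual mechanism on rhodium. We also stress that (i)--(iii) refer to a rigid bulk. On a deformable crystal the exponential decay eventually gives way to the elastic $1/R^3$ tail \cite{Lau}, and for that case we have proved only (iv).

To conclude, the factorization (\ref{factor}) turns the lateral relaxation problem into one about directed walks, and this fixes the sign of the interaction at all distances. Repulsion between on-top adsorbates holds without exception precisely when the pinning exceeds a small threshold, and the fits for CO on Pt(111) lie well above it. The repulsion along atomic rows and the excess of the third-neighbour over the second-neighbour energy require no fitting, and the latter also survives the relaxation of a semi-infinite bulk.

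\end{document}
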